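\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Sc}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\Nc}{\mathcal N}
\newcommand{\ida}{\mathfrak a}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}

\title[Range of momentum ray transforms]{Range of momentum ray transforms:\\ partial data and equations of minimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I^jf$ be the integral of a rank $m$ symmetric tensor field $f$ over lines of $\R^n$ with the weight $t^j$. For $n\ge3$, the range of $f\mapsto(I^0f,\dots,I^mf)$ on the Schwartz space is known to be described by John equations of order $2(m+1)$, provided the data are given on all lines. We prove range theorems for data given on a part of the lines, and for any number of momenta $(I^0f,\dots,I^kf)$. On a compact convex set $K$ of lines, the equations describe the range if and only if $K$ contains every line covered by lines of $K$. In particular, they are always locally sufficient. For $n\geq3$ they also describe the range when the directions are confined to an arbitrarily thin belt, and we find all open semialgebraic sets of directions with this property. The equations can be taken of order $\max(2m+2-k,\,m+1)$, which is $m+2$ for $k=m$. The range satisfies no equation of smaller order.
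\end{abstract}

\maketitle

\section{Introduction}

F.~John \cite{J} discovered that the line integrals of a function on $\R^3$ solve an ultrahyperbolic equation, and that every suitably decaying solution, given on all lines, arises in this way. S.~Helgason \cite{H} extended the theorem to $\R^n$, and V.~Sharafutdinov \cite[Theorem 2.10.1]{Sh} extended it to symmetric tensor fields. We are concerned with its version for momentum ray transforms.

Oriented lines $\{x+t\xi\mid t\in\R\}$ are identified with points of
$$
T\Sb^{n-1}=\{(x,\xi)\in\R^n\times\R^n\mid |\xi|=1,\ \la x,\xi\ra=0\}.
$$
Let $\Sc(\R^n;S^m\R^n)$ be the Schwartz space of complex symmetric tensor fields of rank $m$. The {\it momentum ray transforms} of such a field $f$ are the functions
\begin{equation}\label{1.1}
(I^jf)(x,\xi)=\int_{-\infty}^\infty t^j\la f(x+t\xi),\xi^m\ra\,dt\qquad(j=0,1,\dots),
\end{equation}
which belong to $\Sc(T\Sb^{n-1})$. A tuple $\varphi=(\varphi^0,\dots,\varphi^k)$ of functions on $T\Sb^{n-1}$ is extended to a tuple $\psi=(\psi^0,\dots,\psi^k)$ on $\R^n\times(\R^n\setminus\{0\})$ by
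\begin{equation}\label{1.2}
\psi^j(x,\xi)=|\xi|^{m-2j-1}\sum_{l=0}^j(-1)^{j-l}\binom jl|\xi|^l\la\xi,x\ra^{j-l}\,
\varphi^l\Big(x-\frac{\la\xi,x\ra}{|\xi|^2}\xi,\frac{\xi}{|\xi|}\Big).
\end{equation}
If $\varphi^j=I^jf$ for all $j$, then $\psi^j$ is given by the integral \eqref{1.1} for all $x$ and all $\xi\ne0$. The {\it John operators} are
$$
J_{ij}=\frac{\partial^2}{\partial x_i\partial\xi_j}-\frac{\partial^2}{\partial x_j\partial\xi_i}.
$$
Our starting point is the following result of Krishnan, Manna, Sahoo and Sharafutdinov \cite[Theorem 1.3]{KMSS}.

\begin{theorem}\label{T1}
Let $n\ge3$. A tuple $\varphi\in\Sc(T\Sb^{n-1})^{m+1}$ equals $(I^0f,\dots,I^mf)$ for some $f\in\Sc(\R^n;S^m\R^n)$ if and only if $\varphi^j(x,-\xi)=(-1)^{m-j}\varphi^j(x,\xi)$ for $0\le j\le m$ and $J_{i_1j_1}\cdots J_{i_{m+1}j_{m+1}}\psi^m=0$ for all indices.
\end{theorem}

Mishra and Sahoo \cite{MS} treated $(I^0,\dots,I^k)$ for $k<m$. For $k=0$, the number of equations was reduced in \cite{NSV,D}, and the range on Sobolev spaces was found in \cite{KS}. In all these papers the data are given on all lines. The equations, however, are local. One may therefore ask on which sets of lines they remain sufficient, and whether their order is the right one.

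We first write down the system to be used. For a tuple $u=(u^0,\dots,u^k)$ of functions of $(x,\xi)\in\R^p\times\R^p$, define a tuple $D_lu$ with one component fewer by
$$
(D_lu)^j=\frac{\partial u^j}{\partial\xi_l}-\frac{\partial u^{j+1}}{\partial x_l}\qquad(0\le j\le k-1).
$$
The John operators act on tuples componentwise. With $r=\min(k,m+1)$, the system is
\begin{equation}\label{1.3}
J_{i_1j_1}\cdots J_{i_{m+1-r}j_{m+1-r}}D_{l_1}\cdots D_{l_r}u=0\qquad\text{for all indices from $1$ to $p$}.
\end{equation}
Its order is
$$
N=2(m+1)-r=\max(2m+2-k,\,m+1).
$$
The operators $D_l$ occur in \cite{KMSS,MS}, and for $k=m$ the equations \eqref{1.3} are an intermediate step in the proof of Theorem \ref{T1}. For tuples of the form \eqref{1.2}, the system is equivalent to $J_{i_1j_1}\cdots J_{i_{m+1}j_{m+1}}\psi^k=0$; see Lemma \ref{L2}.

Our first result concerns restricted directions. Let $\A\subset\Sb^{n-1}$ be a nonempty open set with $\A=-\A$, and let $T\A=\{(x,\xi)\in T\Sb^{n-1}\mid\xi\in\A\}$. We write $\varphi\in\Sc(T\A)$ if $\theta(\xi)\varphi\in\Sc(T\Sb^{n-1})$ for every $\theta\in C_0^\infty(\A)$. For $y\ne0$, let $\A_y$ be the image of $\A\cap y^\perp$ in the projective space. Consider the conditions
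\begin{itemize}
\item[(A1)] $\A_y$ is nonempty for every $y\neq0$;
\item[(A2)] $\A_y$ is connected for a dense set of $y$.
\end{itemize}
The first is Orlov's condition \cite{O} from the reconstruction problem. Both hold for the whole sphere and for every belt $\{|\xi_n|<\delta\}$.

\begin{theorem}\label{T2}
Let $n\ge3$ and $m,k\ge0$, and assume {\rm(A1)} and {\rm(A2)}. A tuple $\varphi\in\Sc(T\A)^{k+1}$ is the restriction of $(I^0f,\dots,I^kf)$ for some $f\in\Sc(\R^n;S^m\R^n)$ if and only if
\begin{enumerate}
\item $\varphi^j(x,-\xi)=(-1)^{m-j}\varphi^j(x,\xi)$ for $0\le j\le k$;
\item the tuple $\psi$, defined by \eqref{1.2} for $\xi/|\xi|\in\A$, satisfies \eqref{1.3} with $p=n$.
\end{enumerate}
For $\A=\Sb^{n-1}$, condition {\rm(1)} follows from {\rm(2)}. If $\A$ is semialgebraic and violates {\rm(A1)} or {\rm(A2)}, then {\rm(1)} and {\rm(2)} are not sufficient.
\end{theorem}

The case $\A=\Sb^{n-1}$, $k=m$ gives Theorem \ref{T1} with the evenness hypothesis removed.

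Next we consider compact sets of lines. Put $d=n-1$. In John's coordinates, a point $\ell=(x,\alpha)\in\R^d\times\R^d$ stands for the line $\{(x+t\alpha,t)\mid t\in\R\}$. The data become $u^j(x,\alpha)=\psi^j((x,0),(\alpha,1))$, and the transform becomes $U^kf=(u^0,\dots,u^k)$, where
\begin{equation}\label{1.4}
u^j(x,\alpha)=\int_{-\infty}^\infty t^j\la f(x+t\alpha,t),(\alpha,1)^m\ra\,dt.
\end{equation}
In these coordinates, \eqref{1.3} is read with $p=d$ and with $\alpha$ in place of $\xi$.

Let $K\subset\R^{2d}$ be a convex body, that is, a compact convex set with nonempty interior. Let $C^\infty(K)$ be the Fr\'echet space of functions smooth up to the boundary, and let $Z_{m,k}(K)\subset C^\infty(K)^{k+1}$ be the space of solutions of \eqref{1.3}. We call $K$ {\it saturated} if every line contained in the union of the lines of $K$ belongs to $K$.

\begin{theorem}\label{T3}
Let $n\ge2$ and $m,k\ge0$, and let $K\subset\R^{2d}$ be a convex body. The range of
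$$
\Sc(\R^n;S^m\R^n)\to Z_{m,k}(K),\qquad f\mapsto U^kf|_K,
$$
is dense. It equals $Z_{m,k}(K)$ if and only if $K$ is saturated.
\end{theorem}

A convex body consisting of all lines that pass through prescribed convex windows in hyperplanes $t=\mathrm{const}$ is saturated. So is the product of two convex bodies in $\R^d$. Hence {\it every smooth solution of \eqref{1.3} near a line coincides, near that line, with the transform of a Schwartz field}. For $n=2$ every convex body is saturated, so the integral conditions of \cite[Theorem 1.4]{KMSS} leave no trace on $K$. For $n\ge3$ a Euclidean ball in $\R^{2d}$ is not saturated. The range on it is dense but not closed, so no additional continuous conditions can describe it.

The last theorem shows that the system cannot be improved. Put $h_s=\binom{s+d-1}{s}$ for $s\geq0$, $h_{-1}=0$, and
\begin{equation}\label{1.5}
\nu=\begin{cases}h_{m+1}h_{m+1-k}-h_{m+2}h_{m-k}&\text{if }k\le m+1,\\ (k-m)h_{m+1}&\text{if }k\ge m+1.\end{cases}
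\end{equation}

\begin{theorem}\label{T4}
Let $n\ge2$ and $m,k\ge0$. Let $L$ be a linear differential operator with smooth coefficients on an open subset of $\R^{2d}$, taking $(k+1)$-tuples to functions, such that $LU^kf=0$ for all $f\in\Sc(\R^n;S^m\R^n)$. Then $L=\sum L_sP_s$, where the $P_s$ are components of the operators in \eqref{1.3} and the $L_s$ are differential operators of order at most $\operatorname{ord}L-N$.

At each point the range satisfies exactly $\nu$ linearly independent equations of order $N$. Every jet of order $N-1$ is the jet of some $U^kf$, so the range satisfies no nontrivial equation of order less than $N$, linear or not.
\end{theorem}

The tuples $u$ and $\varphi$ differ by a change of coordinates and an invertible triangular matrix, so Theorem \ref{T4} applies equally on $T\Sb^{n-1}$. For example, when $n=3$ and $k=m$, the system consists of the $m+1$ equations $J_{12}D_1^sD_2^{m-s}u=0$ of order $m+2$. This answers the question of \cite{KMSS} on the number of independent equations, for the system of minimal order.

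We do not know of an earlier proof of Theorem \ref{T3}, even for $m=k=0$ and $n=3$. Its closest relative is the theorem of Gindikin and Henkin \cite{GH} on the complex Radon--Penrose transform in linearly concave domains. Range conditions of integral type for lines issuing from a plane are given in \cite{CD}. Reducing an extension problem to a Phragm\'en--Lindel\"of estimate on the characteristic variety is a known method; see \cite{FM,BN}. Here the main task is to prove that estimate, which we do with explicit analytic discs. Nonconvex compact sets of lines are not treated.

Theorems \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections \ref{S2}, \ref{S3} and \ref{S4}.

\section{Proof of Theorem \ref{T2}}\label{S2}

\subsection{Preliminaries}
Let $R=\C[\eta_1,\dots,\eta_p,\omega_1,\dots,\omega_p]$, and let $R_k\subset R[t]$ consist of the polynomials of degree at most $k$ in $t$. For $q=\sum q_jt^j\in R_k$ and a tuple $u$, put
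$$
q[u]=\sum_{j=0}^kq_j(\partial_x,\partial_\xi)u^j.
$$
We also put
$$
\epsilon_l=\omega_l-t\eta_l,\qquad\Delta_{ij}=\eta_i\omega_j-\eta_j\omega_i,\qquad
\ida=(\epsilon_1,\dots,\epsilon_p)\subset R[t],\qquad\Nc_{m,k}=R_k\cap\ida^{m+1}.
$$
Then $(t^j\epsilon_l)[u]=(D_lu)^j$, and
\begin{equation}\label{2.1}
\Delta_{ij}=\eta_i\epsilon_j-\eta_j\epsilon_i,\qquad t\Delta_{ij}=\omega_i\epsilon_j-\omega_j\epsilon_i.
\end{equation}
The system \eqref{1.3} says that $q[u]=0$ for the polynomials
\begin{equation}\label{2.2}
q=t^j\Delta_{i_1j_1}\cdots\Delta_{i_{m+1-r}j_{m+1-r}}\epsilon_{l_1}\cdots\epsilon_{l_r},\qquad0\le j\le k-r.
\end{equation}

\begin{lemma}\label{L1}
The polynomials \eqref{2.2} generate the $R$-module $\Nc_{m,k}$. Thus \eqref{1.3} holds if and only if $q[u]=0$ for all $q\in\Nc_{m,k}$.
\end{lemma}

\begin{proof}
They belong to $\Nc_{m,k}$ by \eqref{2.1}. For the converse, consider the $2\times(p+1)$ matrix $X$ with columns $(\eta_l,\omega_l)$ and $(s,t)$. Let $\mathfrak m\subset\C[X]$ be the ideal of its $2\times2$ minors, and let $Y$ be the variety of matrices of rank at most one.

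We use the classical fact (see \cite{DEP}) that a polynomial vanishing to order $m+1$ on $Y$ lies in $\mathfrak m^{m+1}$, and recall the reason. Under $GL_2\times GL_{p+1}$, the ring $\C[X]$ is a direct sum of pairwise nonisomorphic irreducible modules with highest weight vectors $\eta_1^a\Delta^b$, where $\Delta$ is the first minor \cite[Chapter 5]{GW}. The polynomials vanishing to order $m+1$ on $Y$ form a submodule. It contains $\eta_1^a\Delta^b$ only if $b\ge m+1$, and so it lies in the invariant ideal $\mathfrak m^{m+1}$.

Let $q\in\Nc_{m,k}$. The polynomial $s^kq(\eta,\omega,t/s)$ vanishes to order $m+1$ on the dense part $s\ne0$ of $Y$. Hence it lies in $\mathfrak m^{m+1}$. It is homogeneous of degree $k$ in $(s,t)$. Setting $s=1$, we see that $q$ is an $R$-linear combination of products of $t^j$, of $l$ factors $\epsilon$ and of $m+1-l$ factors $\Delta$, with $j+l\le k$. If $l<r$, we increase $l$ by one, using the first identity in \eqref{2.1} when $j=0$ and the second when $j>0$. This preserves $j+l\le k$. We finally reach $l=r$.
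\end{proof}

Let us say that a tuple $w$, defined for $x\in\R^n$ and $\xi$ in an open cone, has {\it rank} $\mu$ if
\begin{equation}\label{2.3}
\la\xi,\partial_\xi\ra w^j=(\mu-j-1)w^j,\qquad\la\xi,\partial_x\ra w^j=-jw^{j-1}.
\end{equation}
The tuple \eqref{1.2} is the unique tuple of rank $m$ that restricts to $\varphi$.

\begin{lemma}\label{L2}
A tuple $\psi=(\psi^0,\dots,\psi^k)$ of rank $m$ satisfies \eqref{1.3} if and only if $J_{i_1j_1}\cdots J_{i_{m+1}j_{m+1}}\psi^k=0$ for all indices.
\end{lemma}

\begin{proof}
The ``only if'' part follows from Lemma \ref{L1}. For the converse we use the relation
$$
\la\xi,\partial_x\ra\partial_{\xi_i}=\partial_{\xi_i}\la\xi,\partial_x\ra-\partial_{x_i}.
$$
It shows that $J_{ij}$ and $D_l$ lower the rank by one, and that a tuple $w$ of rank zero satisfies
\begin{equation}\label{2.4}
\sum_j\xi_jJ_{ij}w^a=a(D_iw)^{a-1}\qquad(a\ge1).
\end{equation}
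Write $J^aD^b$ for an arbitrary product of $a$ John operators and $b$ operators $D_l$. The last component of $J^{m+1}\psi$ vanishes, so all components vanish by \eqref{2.3}. If $s<r$ and all the tuples $J^{m+1-s}D^s\psi$ vanish, then \eqref{2.4} for $w=J^{m-s}D^s\psi$ gives $J^{m-s}D^{s+1}\psi=0$. After $r$ steps we obtain \eqref{1.3}.
\end{proof}

The next lemma involves the operators $L_{ij}=\eta_i\partial_{\alpha_j}-\eta_j\partial_{\alpha_i}$ on $\R^d\times\R^d$. For a fixed $\eta\ne0$ they span the derivatives in $\alpha$ along $\eta^\perp$.

\begin{lemma}\label{L3}
Let $d\ge2$. Let $P(\eta,\alpha)$ be a homogeneous polynomial of degree $j$ in $\eta$ whose coefficients are smooth functions of $\alpha$ in a ball centered at $0$. If every product of $m+1$ operators $L_{ab}$ annihilates $P$, then
$$
P=\sum_{|\beta|\le m}\alpha^\beta g_\beta(\eta,\la\eta,\alpha\ra)
$$
with homogeneous polynomials $g_\beta$ of degree $j$.
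\end{lemma}

\begin{proof}
Suppose first that $P$ is also a homogeneous polynomial of degree $l>m$ in $\alpha$. On $\eta^\perp$ it has degree at most $m$, so it vanishes there. The form $\la\eta,\alpha\ra$ is irreducible and has nonsingular real zeros, so it divides $P$. The quotient satisfies the same equations because $L_{ab}\la\eta,\alpha\ra=0$. By iteration, $P=\la\eta,\alpha\ra^{l-m}P'$ with $P'$ of bidegree $(j+m-l,m)$. In particular, $P=0$ if $l>j+m$.

In general, each term of the Taylor expansion of $P$ in $\alpha$, at any point, satisfies the equations. Hence the $\alpha$-derivatives of $P$ of order $j+m+1$ vanish, and $P$ is a polynomial. Apply the first paragraph to its homogeneous components of degree greater than $m$.
\end{proof}

\subsection{Necessity}
Condition (1) follows from the substitution $t\mapsto-t$ in \eqref{1.1}. If $u^j=\int t^jF(x+t\xi,t,\xi)\,dt$, then differentiation under the integral sign gives
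\begin{equation}\label{2.5}
q[u](x,\xi)=\int_{-\infty}^\infty\big(q(\partial_z,\,t\partial_z+\partial_\xi,\,t)F\big)(x+t\xi,t,\xi)\,dt,
\end{equation}
where $z$ is the first argument of $F$. The substitution turns $\epsilon_l$ into $\partial_{\xi_l}$. In both \eqref{1.1} and \eqref{1.4}, $F$ is a polynomial of degree at most $m$ in its last argument. Hence $q[u]=0$ for $q\in\Nc_{m,k}$. This proves (2), and it also shows that $U^kf$ satisfies \eqref{1.3}.

\subsection{Main Lemma}
Put $\hat f(y)=\int e^{-\ii\la y,x\ra}f(x)\,dx$ and $\hat\varphi(y,\xi)=\int_{\xi^\perp}e^{-\ii\la y,x\ra}\varphi(x,\xi)\,dx$. The second transform is a bijection of $\Sc(T\A)$, and
\begin{equation}\label{2.6}
\widehat{I^jf}(y,\xi)=(\ii\la\xi,\partial_y\ra)^j\la\hat f(y),\xi^m\ra\qquad(y\perp\xi).
\end{equation}
We adapt the Fourier method of \cite{H,Sh} to restricted directions.

\begin{lemma}\label{L4}
Assume {\rm(A1)} and {\rm(A2)}. Let $\varphi\in\Sc(T\A)$ satisfy condition {\rm(2)} with $k=0$. Suppose that {\rm(1)} holds or that $\A=\Sb^{n-1}$. Then $\varphi=I^0f|_{T\A}$ for some $f\in\Sc(\R^n;S^m\R^n)$.
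\end{lemma}

\begin{proof}
Put $h(y,\xi)=|\xi|^m\hat\varphi(y,\xi/|\xi|)$ for $y\perp\xi$. The system is invariant under rotations. Given $\xi_0\in\A$, we may therefore choose coordinates with $\xi_0=(0,\dots,0,1)$. The projection of the hyperplane $x_n=0$ onto $(\alpha,1)^\perp$ has Jacobian $|(\alpha,1)|^{-1}$. So for small $\alpha$, the Fourier transform in $x$ of $\psi^0((x,0),(\alpha,1))$ is
$$
\tilde u(\eta,\alpha)=h\big((\eta,-\la\eta,\alpha\ra),(\alpha,1)\big).
$$
By (2), every product of $m+1$ operators $L_{ab}$ annihilates $\tilde u$.

{\it Step 1: the Taylor series at $y=0$.} Let $h_j(y,\xi)$ be the term of degree $j$ in the Taylor series of $h(\cdot,\xi)$ on $\xi^\perp$. Apply Lemma \ref{L3} to the corresponding term of $\tilde u$. It shows that, for $\xi$ near $\xi_0$, $h_j$ is the restriction of a polynomial $P_j(y,\xi)$ of bidegree $(j,m)$. By analyticity, $P_j|_{T\Sb^{n-1}}$ is uniquely determined and is locally constant as a function of $\xi_0$. Under (1) it is the same for $\xi_0$ and $-\xi_0$.

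The set $\A/\pm$ is connected. Indeed, since $n\ge3$, any two nonempty open subsets of $\A$ are both met by $y^\perp$ for an open nonempty set of $y$, and (A2) applies. Hence one polynomial $P_j$ serves for all of $\A$. If $\A=\Sb^{n-1}$, this holds without (1).

By Borel's theorem there is $G_0\in C_0^\infty(\R^n;S^m\R^n)$ such that $\la G_0(y),\xi^m\ra$ has Taylor series $\sum P_j$ at $y=0$. Subtract from $\varphi$ the transform of the field with Fourier transform $G_0$. By \eqref{2.6}, we may now assume that $h$ vanishes to infinite order at $y=0$.

{\it Step 2: nonzero $y$.} Take $y=(\eta,0)\ne0$. The function $\tilde u(\eta,\cdot)$ is a polynomial of degree at most $m$ on $\eta^\perp$ near $0$. By homogeneity, $h(y,\cdot)$ coincides near $\xi_0$ with a homogeneous polynomial of degree $m$ on $y^\perp$. Extend this polynomial to $\R^n$ so that it is constant along $y$, and write it as $\la G(y,\xi_0),\xi^m\ra$. The tensor $G(y,\xi_0)$ is locally constant in $\xi_0\in\A\cap y^\perp$, and under (1) it is even in $\xi_0$. So it is independent of $\xi_0$ whenever $\A_y$ is connected. If $\A=\Sb^{n-1}$, this again holds without (1), because $\Sb^{n-2}$ is connected.

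Fix a unit vector $y_0$ and a point $\xi_0\in\A\cap y_0^\perp$. On a conic neighborhood of $y_0$, choose rotations $O(y)$, smooth and homogeneous of degree zero, with $O(y_0)=\mathrm{Id}$ and $O(y)y_0=y/|y|$. Choose finitely many points $\xi_s\in\A\cap y_0^\perp$ near $\xi_0$ whose values determine a homogeneous polynomial of degree $m$ on $y_0^\perp$. On a smaller conic neighborhood, interpolation gives
\begin{equation}\label{2.7}
G(y,O(y)\xi_0)=\sum_sh(y,O(y)\xi_s)B_s(y),
\end{equation}
where the tensors $B_s$ are smooth and homogeneous of degree zero.

Two choices of $\xi_0$ give two continuous functions of $y$, which agree on a dense set by (A2). Hence they agree at $y_0$. Together with (A1), this defines a tensor $G(y)$ for every $y\ne0$. Finitely many of the conic neighborhoods cover $\R^n\setminus\{0\}$. By \eqref{2.7}, $G$ is smooth, and all its derivatives decay rapidly both as $|y|\to\infty$ and as $y\to0$. Thus $G=\hat f$ for a Schwartz field $f$, and $\varphi=I^0f$ on $T\A$ by \eqref{2.6}.
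\end{proof}

\subsection{Sufficiency}
We argue by induction on $k$, assuming (2) and either (1) or $\A=\Sb^{n-1}$. The idea of correcting by a potential field is taken from the two-dimensional proof in \cite{KMSS}.

The case $k=0$ is Lemma \ref{L4}. Let $k\ge1$. Since $\Nc_{m,0}\subset\Nc_{m,k}$, that lemma applies to $\varphi^0$. After subtracting the transforms of a Schwartz field, we may assume $\psi^0=0$. Then
$$
\chi^j=\frac{\psi^{j+1}}{j+1}\qquad(0\le j\le k-1)
$$
is a tuple of rank $m-1$. Its restriction lies in $\Sc(T\A)^k$, and it inherits condition (1), with $m-1$ in place of $m$, whenever $\varphi$ satisfies (1).

\begin{statement}\label{St1}
We have $q[\chi]=0$ for every $q\in R_{k-1}\cap\ida^m$.
\end{statement}

\begin{proof}
Let $R'=R[\eta_1^{-1}]$. Then $R'[t]=R'[\epsilon_1]$. By \eqref{2.1}, the ideal $\ida R'[t]$ is generated by $\epsilon_1$ and the polynomials $\Delta_{1i}$, which do not involve $t$. Hence $q$ is a sum of terms $c\,\epsilon_1^s$, where $c\in R'$ belongs to the power $\max(m-s,0)$ of the ideal $(\Delta_{12},\dots,\Delta_{1n})$. Such a term has the antiderivative $-c\,\epsilon_1^{s+1}/((s+1)\eta_1)$ in $t$, which lies in $\ida^{m+1}R'[t]$. Clearing denominators, we find $a\ge0$ and $Q\in\Nc_{m,k}$ with $\partial_tQ=\eta_1^aq$. Since $\psi^0=0$,
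$$
0=Q[\psi]=(\partial_tQ)[\chi]=\partial_{x_1}^a\,q[\chi].
$$
So $q[\chi]$ is a polynomial in $x_1$. If $\xi$ is not parallel to the first axis, then \eqref{1.2} shows that it tends to zero as $x_1\to\infty$. Therefore it vanishes for such $\xi$, and for all $\xi$ by continuity.
\end{proof}

If $m=0$, the choice $q=t^j$ gives $\chi=0$, and we are done. If $m\ge1$, the induction hypothesis gives a Schwartz field $v$ of rank $m-1$ with $I^jv=\chi^j$ on $T\A$. Define $f$ by
$$
\la f(x),\xi^m\ra=-\la\xi,\partial_x\ra\la v(x),\xi^{m-1}\ra.
$$
Integration by parts gives $I^0f=0$ and $I^{j+1}f=(j+1)I^jv=\varphi^{j+1}$. This completes the induction. For $\A=\Sb^{n-1}$ we did not use (1), so it follows from (2).

\subsection{Sharpness}
In each of the two cases we construct an even tuple, in the sense of (1), which near every $\xi_0\in\A$ agrees with the transforms of some Schwartz field. Such a tuple lies in $\Sc(T\A)^{k+1}$ and satisfies (2).

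Suppose that (A1) fails. The open cone $W=\{y\ne0\mid\A_y\ne\emptyset\}$ then has a boundary point $y_0$ of unit length. Take distinct points $y_s\in W$ tending to $y_0$, and $\xi_s\in\A\cap y_s^\perp$. Choose a smooth tensor field $G$ on $W$ that vanishes unless $1/2\le|y|\le2$ and satisfies $\la G(y_s),\xi_s^m\ra=s$. Define $\hat\varphi^j$ by \eqref{2.6} with $G$ in place of $\hat f$. Near a given $\xi_0$, only the values of $G$ on a compact subset of $W$ are involved, so $G$ can be cut off. But $\hat\varphi^0$ is unbounded, and $\varphi$ is not in the range.

Now let $\A$ be semialgebraic, and suppose that (A1) holds and (A2) fails. By Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR}, there is a ball $B\subset\R^n\setminus\{0\}$ over which the family $\A_y$ is topologically trivial with a disconnected fiber. So $\{(y,\xi)\in T\A\mid y\in B\}$ splits into two disjoint open sets $O_1,O_2$, each invariant under $\xi\mapsto-\xi$ and each projecting onto $B$. Fix $y_0\in B$, and take $G\in C_0^\infty(B;S^m\R^n)$ with $\la G(y_0),\xi^m\ra\not\equiv0$ on $y_0^\perp$. Define $\hat\varphi^j$ by \eqref{2.6} with $G$ in place of $\hat f$ on $O_1$, and by zero elsewhere.

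For $\xi_0\in\A$, the sets $\{y\in\operatorname{supp}G\mid(y,\xi_0)\in O_i\}$, $i=1,2$, are disjoint and compact. Let $\theta$ equal $1$ near the first and $0$ near the second. Near $\xi_0$, the tuple is given by \eqref{2.6} with $\hat f=\theta G$. But $\hat\varphi^0(y_0,\cdot)$ vanishes on an open set without vanishing identically, so it is not the restriction of a polynomial. Again $\varphi$ is not in the range. \qed

\section{Proof of Theorem \ref{T3}}\label{S3}

\subsection{Preliminaries}
From now on $p=d$, and $R$ acts on $C^\infty(K)$ by differentiation. Let $M_{m,k}=R_k/\Nc_{m,k}$, a submodule of $R[t]/\ida^{m+1}$. By Lemma \ref{L1},
$$
Z_{m,k}(K)=\operatorname{Hom}_R(M_{m,k},C^\infty(K)).
$$
The ring $R[t]/\ida=\C[\eta,t]$ has no zero divisors. Hence the ideal $\Nc_{0,0}$, generated by the $\Delta_{ij}$, is prime. Its zero set is the variety $V$ of $d\times2$ matrices $\zeta=(\eta,\omega)$ of rank at most one. Let $V_\R$ be the set of real points of $V$.

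For $\ell=(x,\alpha)$ put $\la\ell,\zeta\ra=\la x,\eta\ra+\la\alpha,\omega\ra$. Let $H(Y)=\max_{\ell\in K}\la\ell,Y\ra$ be the support function of $K$. A line $\ell$ is covered by lines of $K$ if and only if, for every $t$, the point $x+t\alpha$ lies in the convex set $\{x'+t\alpha'\mid(x',\alpha')\in K\}$. This means that $\la\ell,Y\ra\le H(Y)$ for all real $Y=(\eta,t\eta)$. Such $Y$ are dense in $V_\R$. Thus the covered lines form the convex body
\begin{equation}\label{3.1}
\hat K=\{\ell\mid\la\ell,Y\ra\le H(Y)\text{ for all }Y\in V_\R\},
\end{equation}
and $K$ is saturated if and only if $K=\hat K$.

The dual of $C^\infty(K)$ is the space $\mathcal E'_K$ of distributions supported in $K$. For $v\in\mathcal E'_K$ put $\hat v(\zeta)=\la v,e^{-\ii\la\cdot,\zeta\ra}\ra$. Then
\begin{equation}\label{3.2}
|\hat v(\zeta)|\le C_v(1+|\zeta|)^{b_v}e^{H(\im\zeta)}\qquad(\zeta\in\C^{2d}).
\end{equation}
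We use the following results of Ehrenpreis, Malgrange and Palamodov. They come from the division and extension theorems with bounds \cite[Sections 7.6 and 7.7]{Ho2}. See \cite{BN} for the setting of closed convex sets.

\begin{theorem}\label{EMP}
Let $K$ be a convex body.
\begin{itemize}
\item[(a)] $C^\infty(K)$ is an injective $R$-module.
\item[(b)] For any system with constant coefficients, the exponential polynomial solutions span a dense subspace of the solutions with components in $C^\infty(K)$.
\item[(c)] Let $P_1,\dots,P_l$ generate a prime ideal with zero set $V$. For every $b$ there are $b'$ and $C$ with the following property. If $v\in\mathcal E'_K$ and $|\hat v|\le(1+|\zeta|)^be^{H(\im\zeta)}$ on $V$, then $\hat v=\hat v'+\sum P_i\hat w_i$, where $v',w_i\in\mathcal E'_K$ and $|\hat v'|\le C(1+|\zeta|)^{b'}e^{H(\im\zeta)}$ on the whole space.
\end{itemize}
\end{theorem}

\subsection{Main Lemma}
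The saturation hypothesis enters only through the next estimate.

\begin{lemma}\label{L5}
Let $K$ be saturated and $b\geq0$. There is $C=C(K,b)$ such that every $v\in\mathcal E'_K$ with $|\hat v|\le(1+|\zeta|)^b$ on $V_\R$ satisfies
$$
|\hat v(\zeta)|\le C(1+|\zeta|)^{(2d+2)b}e^{H(\im\zeta)}\qquad(\zeta\in V).
$$
\end{lemma}

\begin{proof}
After a translation, $0$ is an interior point of $K$. The set $\Sigma=\{Y\in V_\R\mid H(Y)=1\}$ is then compact. By \eqref{3.1}, the polar body $\{H\le1\}$ of $K$ is the convex hull of $\Sigma\cup\{0\}$.

By continuity, it suffices to consider $\zeta=(\eta,\lambda_0\eta)$ with $\eta\ne0$ and $\lambda_0\notin\R$. Write $\zeta=X+\ii Y$ with real matrices $X,Y$. By Carath\'eodory's theorem,
\begin{equation}\label{3.3}
Y=\sum_{l=1}^sc_lY_l,\qquad Y_l\in\Sigma,\quad c_l>0,\quad\sum c_l\le H(Y),\quad s\le2d+1.
\end{equation}
Each $Y_l$ has rank one. So $Y_lw=\tau_l(w)e_l$ for $w\in\C^2$, where $e_l\in\R^d$ and $\tau_l$ is a nonzero real linear form.

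Write $(\lambda_0,-1)=w_1+\ii w_2$. The vectors $w_1,w_2$ form a basis of $\R^2$. The relation $\zeta(w_1+\ii w_2)=0$ gives $Xw_1=Yw_2$ and $Xw_2=-Yw_1$. Define
$$
\phi_l(\lambda)=c_l\,\frac{\lambda\tau_l(w_1)-\tau_l(w_2)}{\tau_l(w_1)+\lambda\tau_l(w_2)},\qquad
\zeta(\lambda)=X+\sum_{l=1}^s\phi_l(\lambda)Y_l.
$$
Each $\phi_l$ is a real M\"obius automorphism of the upper half-plane, and $\phi_l(\ii)=\ii c_l$. Hence $\zeta(\ii)=\zeta$. Moreover,
$$
X(w_1+\lambda w_2)=\sum_lc_l\big(\tau_l(w_2)-\lambda\tau_l(w_1)\big)e_l=-\sum_l\phi_l(\lambda)Y_l(w_1+\lambda w_2).
$$
So the matrix $\zeta(\lambda)$ annihilates the nonzero vector $w_1+\lambda w_2$. Thus $\zeta(\lambda)\in V$, and $\zeta(\lambda)\in V_\R$ for $\lambda\in\R\cup\{\infty\}$ away from the poles.

Put $\kappa_l=1-\ii\phi_l$. On the closed upper half-plane, $\operatorname{Re}\kappa_l\ge1$ and $|\phi_l|\le|\kappa_l|$. Therefore
\begin{equation}\label{3.4}
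H(\im\zeta(\lambda))\le\sum_l\im\phi_l(\lambda),\qquad1+|\zeta(\lambda)|\le C(1+|\zeta|)\prod_l|\kappa_l(\lambda)|,
\end{equation}
with $C$ depending only on $K$. For $\delta>0$ consider the holomorphic function
$$
g_\delta(\lambda)=\hat v(\zeta(\lambda))\prod_{l=1}^se^{\ii\phi_l(\lambda)}\,\kappa_l(\lambda)^{-b}\,e^{-\delta\sqrt{\kappa_l(\lambda)}}.
$$
We have $\operatorname{Re}\sqrt{\kappa_l}\ge\sqrt{|\kappa_l|/2}$. By \eqref{3.2} and \eqref{3.4}, $g_\delta$ tends to zero at the poles of the $\phi_l$. Hence it is continuous on the closed half-plane, including $\infty$. On the boundary, $|g_\delta|\le C(1+|\zeta|)^b$ by the hypothesis and \eqref{3.4}.

Apply the maximum principle at $\lambda=\ii$ and let $\delta\to0$. This gives
$$
|\hat v(\zeta)|\le C(1+|\zeta|)^b\prod_{l=1}^s(1+c_l)^be^{c_l}.
$$
The lemma follows from \eqref{3.3}.
\end{proof}

\subsection{Sufficiency}
Let $K$ be saturated. We first settle the scalar case and then reduce the general case to it.

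\begin{statement}\label{St2}
The operator $U^0:\Sc(\R^n)\to Z_{0,0}(K)$ is surjective.
\end{statement}

\begin{proof}
Write points of $\R^n$ as $(z,t)$, and let
$$
\|f\|_s=\max_{|\gamma|\le s}\sup\,(1+|z|+|t|)^s|\partial^\gamma f|.
$$
Fix $s$. Let $\mathcal B$ be the set of continuous linear functionals $\Lambda$ on $Z_{0,0}(K)$ with $|\Lambda(U^0f)|\le\|f\|_s$ for all $f$. We will show that $\mathcal B$ is equicontinuous. By the bipolar theorem, the closure of the image of every neighborhood of zero is then a neighborhood of zero. By the Banach--Schauder theorem, $U^0$ is then surjective. All constants below are independent of $\Lambda\in\mathcal B$.

Extend $\Lambda$ to some $v\in\mathcal E'_K$. Let $|x|,|\alpha|\le A$ on $K$. Choose $\theta\in C_0^\infty(\R^d)$ equal to $1$ on the ball of radius $2A$, and $\rho\in\Sc(\R)$ with $\hat\rho=1$ on $[-1,1]$. For $\eta\in\R^d$ and $t_0\in\R$, put $\sigma=1+A|\eta|$ and
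$$
f(z,t)=\theta\Big(\frac z{\sqrt{1+t^2}}\Big)e^{-\ii\la z,\eta\ra}\,\sigma\rho(\sigma(t-t_0)).
$$
The first factor equals $1$ on every line of $K$. Hence, on $K$,
$$
U^0f=e^{-\ii\la x+t_0\alpha,\eta\ra}\hat\rho(\la\alpha,\eta\ra/\sigma)=e^{-\ii\la x+t_0\alpha,\eta\ra}.
$$
With $a=s+1$ we obtain
$$
|\hat v(\eta,t_0\eta)|\le\|f\|_s\le C(1+|\eta|)^a(1+|t_0|)^a.
$$
Define $v_1\in\mathcal E'_K$ by $\la v_1,u\ra=\la v,(\ii\partial_{x_1})^au\ra$, so that $\hat v_1=\eta_1^a\hat v$. Since $|\eta_1|(1+|t_0|)\le2|(\eta,t_0\eta)|$, it follows that $|\hat v_1|\le C(1+|\zeta|)^{2a}$ on $V_\R$.

By Lemma \ref{L5} and Theorem \ref{EMP}(c), $\hat v_1=\hat v'+\sum\Delta_{ij}\hat w_{ij}$, where $v',w_{ij}\in\mathcal E'_K$ and $|\hat v'|\le C(1+|\zeta|)^{b'}$ on $\R^{2d}$. The functionals $v_1$ and $v'$ agree on $Z_{0,0}(K)$. Parseval's formula and Stein's extension operator for $K$ now give, for some $s'$ independent of $\Lambda$,
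\begin{equation}\label{3.5}
|\Lambda(\partial_{x_1}^au)|=|\la v',u\ra|\le C\|u\|_{C^{s'}(K)}\qquad(u\in Z_{0,0}(K)).
\end{equation}
Multiplication by $\eta_1^a$ is injective on $M_{0,0}\subset\C[\eta,t]$. By Theorem \ref{EMP}(a), $\partial_{x_1}^a$ maps the Fr\'echet space $Z_{0,0}(K)$ onto itself, and so it is an open map. Hence \eqref{3.5} shows that $\mathcal B$ is equicontinuous.
\end{proof}

\begin{statement}\label{St3}
For all $m$ and $k$, every $u\in Z_{m,k}(K)$ equals $U^kf|_K$ for some $f\in\Sc(\R^n;S^m\R^n)$.
\end{statement}

\begin{proof}
Identify $f$ with $F=\la f(z,t),(\alpha,1)^m\ra$. This is an arbitrary polynomial of degree at most $m$ in $\alpha$ with Schwartz coefficients. We use induction on $m$.

Let $m=0$. Multiplication by $\eta_1^k$ in $\C[\eta,t]$ embeds $M_{0,k}$ into $M_{0,0}$ and sends $t^j$ to $\eta_1^{k-j}\omega_1^j$. By Theorem \ref{EMP}(a), there is $w\in Z_{0,0}(K)$ with $u^j=\partial_{x_1}^{k-j}\partial_{\alpha_1}^jw$. By Statement \ref{St2}, $w=U^0g$ for some $g\in\Sc(\R^n)$. Then $u=U^k(\partial_{z_1}^kg)$.

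Let $m\ge1$. If $k<m$, then $M_{m,k}\subset M_{m,m}$, and Theorem \ref{EMP}(a) completes $u$ to an element of $Z_{m,m}(K)$. So we may assume $k\ge m$. For a multi-index $\beta$ with $|\beta|=m$, we have $\epsilon^\beta\Nc_{0,k-m}\subset\Nc_{m,k}$. Hence $D^\beta u\in Z_{0,k-m}(K)$, and $D^\beta u=U^{k-m}f_\beta$ for some $f_\beta\in\Sc(\R^n)$. Put
$$
F=\sum_{|\beta|=m}f_\beta\,\frac{\alpha^\beta}{\beta!}.
$$
By \eqref{2.5}, $D^\beta(u-U^kF)=0$ for all $|\beta|=m$. This is exactly the system \eqref{1.3} for the pair $(m-1,k)$. By induction, $u-U^kF=U^kF'$ with $F'$ of degree at most $m-1$ in $\alpha$.
\end{proof}

\subsection{Density and necessity}
Let $K$ be any convex body, and take a cube containing $K$. The cube is saturated. By Statement \ref{St3}, the restriction to $K$ of every exponential polynomial solution lies in the range. By Theorem \ref{EMP}(b), the range is dense.

Suppose that the range equals $Z_{m,k}(K)$ and that there is a line $\ell_0\in\hat K\setminus K$. Then $d\ge2$. The first component of every solution of \eqref{1.3} is annihilated by
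$$
P=\sum_{i<j}J_{ij}^{2m+2}.
$$
The real characteristic covectors of $P$ are the nonzero points of $V_\R$. By \eqref{3.1}, every characteristic hyperplane that meets the interior of $\hat K$ also meets the interior of $K$. By the convex form of Holmgren's theorem \cite[Theorem 8.6.8]{Ho1}, a smooth solution of $Pw=0$ on $\R^{2d}$ that vanishes on $K$ therefore vanishes on $\hat K$.

Hence the continuous functional $f\mapsto(U^0f)(\ell_0)$ vanishes on the kernel of $f\mapsto U^kf|_K$. By the open mapping theorem, $|(U^0f)(\ell_0)|\le C\|U^kf\|_{C^s(K)}$ for some $C$ and $s$. If $u$ is a smooth solution on $\R^{2d}$, choose $f$ with $U^kf=u$ on $K$. Then $u^0(\ell_0)=(U^0f)(\ell_0)$ by the same uniqueness. Thus
\begin{equation}\label{3.6}
|u^0(\ell_0)|\le C\|u\|_{C^s(K)}.
\end{equation}

Since $\ell_0\notin K$, there is $Y=(a,b)\in\R^d\times\R^d$ with $\la\ell_0,Y\ra>H(Y)$. For $\sigma>0$ put
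$$
u^j(x,\alpha)=\ii^j\exp\big(\sigma\la a-\ii b,\,x+\ii\alpha\ra\big),
$$
where the pairing is bilinear. This tuple satisfies $q[u]=0$ for all $q\in R_k\cap\ida$, and $|u^j(\ell)|=e^{\sigma\la\ell,Y\ra}$. Inequality \eqref{3.6} gives $e^{\sigma\la\ell_0,Y\ra}\le C(1+\sigma)^se^{\sigma H(Y)}$, which fails for large $\sigma$. Therefore $K=\hat K$. \qed

\section{Proof of Theorem \ref{T4}}\label{S4}

Fix a line $\ell_0=(x_0,\alpha_0)$. We claim that, for $q\in R_k$,
\begin{equation}\label{4.1}
q[U^kf](\ell_0)=0\text{ for all }f\quad\Longleftrightarrow\quad q\in\Nc_{m,k}.
\end{equation}
The implication from right to left follows from \eqref{2.5}. For the other one, write $q=\sum c_{\gamma\beta}(t)\eta^\gamma\epsilon^\beta$. Fix $\gamma$ and $\beta$ with $|\beta|\le m$. Take $\rho\in C_0^\infty(\R)$, and $\theta\in C_0^\infty(\R^d)$ equal to $1$ near $0$. Put
$$
F(z,t,\alpha)=\rho(t)\,\theta(z-x_0-t\alpha_0)\,(z-x_0-t\alpha_0)^\gamma(\alpha-\alpha_0)^\beta.
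$$
By \eqref{2.5}, $q[U^kF](\ell_0)=\gamma!\,\beta!\int c_{\gamma\beta}\,\rho\,dt$. Since $\rho$ is arbitrary, $c_{\gamma\beta}=0$. Hence $q\in\ida^{m+1}$, which proves \eqref{4.1}.

Freeze the coefficients of $L$ at any point. By \eqref{4.1}, the resulting polynomial lies in $\Nc_{m,k}$. By Lemma \ref{L1}, this module is generated by polynomials that are homogeneous of degree $N$ in $(\eta,\omega)$. Its elements of degree at most $\operatorname{ord}L$ therefore form a finite-dimensional space, with a basis consisting of generators \eqref{2.2} multiplied by monomials of degree at most $\operatorname{ord}L-N$. Expanding the frozen polynomial in this basis gives coefficients that are smooth functions of the point. This is the representation $L=\sum L_sP_s$.

The module has no nonzero elements of degree less than $N$. By \eqref{4.1}, no nonzero linear functional vanishes on all the jets of order $N-1$ of the tuples $U^kf$ at $\ell_0$. So these jets fill the whole jet space.

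It remains to find the dimension of the linear span of the polynomials \eqref{2.2}. For $k\ge m+1$ they are $t^j\epsilon^\beta$ with $|\beta|=m+1$ and $0\le j\le k-m-1$. These are linearly independent, and there are $(k-m)h_{m+1}$ of them.

Let $k\le m+1$. After homogenization, the polynomials are the products of $m+1$ minors of the matrix $X$ from Lemma \ref{L1} that have degree $k$ in the last column. By the first fundamental theorem for $SL_2$ \cite[Chapter 5]{GW}, they span the invariants in $S^N(\C^2\otimes\C^d)\otimes S^k\C^2$. The dimension of this space is the multiplicity of $S^k\C^2$ in $S^N(\C^2\otimes\C^d)$. That multiplicity is the difference between the dimensions of the subspaces of weights $k$ and $k+2$. These subspaces consist of the polynomials in $(\eta,\omega)$ of bidegrees $(m+1,m+1-k)$ and $(m+2,m-k)$. This gives \eqref{1.5}. \qed

\end{document}
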